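\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\modu}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\underline{r}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Relations of cluster-tilted algebras]{The relations of cluster-tilted algebras of finite representation type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buan, Marsh and Reiten describing the relations of a representation-finite cluster-tilted algebra. It rests on one computation with exchange triangles and a dimension count, and uses no mutation of quivers or potentials. We also deduce that the quiver determines the algebra, without the multiplicative basis theorem.
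\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a finite dimensional hereditary algebra over an algebraically closed field $K$, and let $\cC$ be its cluster category \cite{bmrrt}. Each tilting object $T$ of $\cC$ gives a \emph{cluster-tilted algebra} $\Gamma=\End_{\cC}(T)^{\op}$, see \cite{bmr1}. Buan, Marsh and Reiten proved in \cite{bmr3} that when $\Gamma$ is representation-finite, its relations can be read off from its quiver. The purpose of this paper is to give a simpler proof.

Write $\Gamma=KQ/I$, with $Q$ a finite quiver and $I$ an admissible ideal, and let $\rr$ be the ideal of $KQ$ generated by the arrows. A \emph{relation} is a non-zero linear combination of parallel paths which lies in $I$. It is \emph{minimal} if it does not lie in
$$N=\rr I+I\rr.$$
A relation with one term is a \emph{zero-relation}. A relation with two terms, both non-zero in $\Gamma$, is a \emph{commutativity-relation} (see Remark \ref{convention}).

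A \emph{chordless cycle} is a cycle in the underlying graph of $Q$ which repeats no vertex, and whose vertices are joined by no arrows other than its own. Given an arrow $\alpha\colon i\to j$, a path $\rho$ from $j$ to $i$ is \emph{shortest} if $\rho$ and $\alpha$ form a chordless cycle. Two such paths are \emph{disconnected} if they meet only in $j$ and $i$, and the only arrows between their vertices are their own arrows and $\alpha$. The result to be proved is \cite[Theorem 4.1]{bmr3}.

\begin{thmA}
Suppose that $\Gamma=KQ/I$ is cluster-tilted and representation-finite.
\begin{itemize}
\item[(a)] For each arrow $i\to j$, the number of shortest paths from $j$ to $i$ is at most two.
\begin{itemize}
\item[(i)] A shortest path which is the only one is a minimal zero-relation.
\item[(ii)] Two distinct shortest paths $\rho,\mu$ are disconnected and non-zero in $\Gamma$, and $\rho+\lambda\mu$ is a minimal relation for some non-zero $\lambda\in K$.
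\end{itemize}
\item[(b)] Every minimal zero-relation and every minimal commutativity-relation is a scalar multiple of a relation from {\rm(a)}.
\item[(c)] The relations from {\rm(a)} generate $I$.
\end{itemize}
\end{thmA}

We also reprove its consequence \cite[Theorem 4.2]{bmr3}.

\begin{thmA}
After rescaling the arrows, all the scalars $\lambda$ above are equal to $-1$. In particular $Q$ determines $\Gamma$ up to isomorphism.
\end{thmA}

The idea is as follows. For an arrow $i\to j$, the shortest paths from $j$ to $i$ turn out to be a basis of $e_j(KQ/N)e_i$. Their number is therefore
$$\dim_K e_j\Gamma e_i+\dim_K e_j(I/N)e_i,$$
and each summand is at most one. The exchange triangles show that every path from $j$ to $i$ has a non-zero coefficient in some relation, and this fixes the form of the minimal relation.

The relations in question were written down in \cite{ccs1}, and were shown to hold in $\Gamma$ in \cite{ccs2}, independently of \cite{bmr3}. The proof in \cite{bmr3} depends on the two main theorems of \cite{bmr2}: cluster-tilted algebras are closed under factoring out vertices, and exchange of summands of $T$ induces quiver mutation. It goes on to determine the algebras with a cyclic quiver by counting indecomposable modules, and then analyses configurations of paths case by case. The scalars are normalized by the multiplicative basis theorem \cite{bgrs}. Barot and Trepode \cite{bt} extended the description to cluster-tilted algebras whose chordless cycles are all oriented, using factoring and the cyclic case from \cite{bmr3}. The algebra can also be found through mutation of quivers with potential, by combining \cite[Corollary 6.8]{birs} with \cite[Section 9]{dwz}. None of these results is used here. There is a short proof by mutation that every cluster-tilted algebra is determined by its quiver \cite[Theorem 2.3]{birs}, but it does not describe the relations.

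Several of our steps are known, and we include proofs of them. Lemma \ref{dimone}(a) is \cite[Lemma 1.8]{bmr3}; we prove it by a classical argument, compare \cite{j}. Proposition \ref{key}(a) is a form of the inequality of Assem--Br\"ustle--Schiffler and Reiten--Todorov \cite[Lemma 3.1]{bmr3}, with essentially the same proof, and the complex used for it is familiar from \cite{iy,birs}. For Lemma \ref{oriented} see \cite[Proposition 9.7]{fz}, \cite{bgz} and \cite[Section 2]{bmr3}. The combinatorial step in Proposition \ref{basis}, and Lemmas \ref{disc} and \ref{separate}, correspond to \cite[3.4--3.6]{bt}. Cutting a quiver along an arrow, as in the proof of Theorem \ref{scalars}, is the decomposition found by Gurvich and by Speyer, see \cite{s}. The simplification comes from Proposition \ref{key}(b) and the dimension count, which we have not seen elsewhere.

\section{Preliminaries}

Throughout, $\Gamma=KQ/I=\End_{\cC}(T)^{\op}$ is representation-finite. Paths are composed from left to right, and an arrow $\gamma$ goes from $s(\gamma)$ to $t(\gamma)$. A \emph{walk} may traverse arrows in either direction. A path from $j$ to $i$ is \emph{antiparallel} to any arrow $i\to j$. If $U$ is one of $KQ$, $I$, $N$, $\Gamma$, we write $U(i,j)=e_iUe_j$. The idempotents $e_i$ split $T$ into pairwise non-isomorphic indecomposable objects $T_i$, with $\Gamma(i,j)=\Hom_{\cC}(T_i,T_j)$.

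\subsection{Cluster categories}

Let $\cD=D^b(\modu H)$, with AR-translation $\tau$, and let $F=\tau^{-1}[1]$. The category $\cC$ has the same objects as $\cD$, and $\Hom_{\cC}(X,Y)=\coprod_n\Hom_{\cD}(X,F^nY)$. It is Krull--Schmidt \cite{bmrrt} and triangulated \cite{k}. A tilting object is one which is maximal subject to $\Hom_{\cC}(T,T[1])=0$. We need three basic facts.

First, $\modu\Gamma\simeq\cC/\add(\tau T)$ by \cite[Theorem A]{bmr1}. So $H$ is representation-finite, and we may take $H=K\Delta$ for a disjoint union $\Delta$ of Dynkin quivers.

Second, the AR-quiver of $\cD$ is $\Z\Delta$, and the category of indecomposable objects of $\cD$ is equivalent to its mesh category \cite[I.5.6]{h}. In particular every $\tau$-orbit contains a projective $H$-module, and a non-zero map $X\to Y$ between indecomposable objects can exist only if $\Z\Delta$ has a path from $X$ to $Y$. As $\Delta$ is a union of trees, parallel paths in $\Z\Delta$ have equal length.

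Third, there are exchange triangles \cite[Sections 5 and 6]{bmrrt}.

\begin{thm}\label{exchange}
Write $T=\bar T\amalg T_j$. Let $f\colon B\to T_j$ be a minimal right, and $g\colon T_j\to B'$ a minimal left, $\add\bar T$-approximation. Then there are an object $T_j^{\ast}$ and triangles
$$T_j^{\ast}\to B\xrightarrow{f}T_j\to T_j^{\ast}[1],\qquad
T_j\xrightarrow{g}B'\to T_j^{\ast}\to T_j[1].$$
\end{thm}

\subsection{Maps between the summands of $T$}

\begin{lem}\label{dimone}
\begin{itemize}
\item[(a)] We have $\dim_K\Gamma(i,j)\le1$ for all vertices $i,j$.
\item[(b)] The arrows can be given positive integer degrees for which $I$ is homogeneous.
\end{itemize}
\end{lem}

\begin{proof}
(a): Let $P$ be an indecomposable projective $H$-module in the $\tau$-orbit of $T_i$. For $n\ne0$ the object $F^nP$ is a module shifted by a non-zero amount, so $\Hom_{\cD}(P,F^nP)=0$. Hence $\Gamma(i,i)\simeq\End_{\cC}(P)=\End_H(P)=K$.

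Now let $i\ne j$. For $x\in\Gamma(i,j)$ the module $\Gamma e_j/\Gamma x$ has simple top, so it is indecomposable. An isomorphism $\Gamma e_j/\Gamma x\to\Gamma e_j/\Gamma y$ lifts to an automorphism of $\Gamma e_j$, which is a scalar. It follows that $\Gamma x=\Gamma y$, and multiplying by $e_i$ gives $Kx=Ky$. Thus $\Gamma(i,j)$ contains only finitely many lines. Since $K$ is infinite, (a) follows.

(b): If $\Gamma(i,j)\neq0$, then $\Hom_{\cD}(T_i,F^nT_j)\ne0$ for exactly one $n$, by (a). Give $\Gamma(i,j)$ as degree the length of a path from $T_i$ to $F^nT_j$ in $\Z\Delta$. This is positive for $i\neq j$, and zero for $i=j$. Degrees add in non-zero products, because $F$ acts on $\Z\Delta$ as an automorphism. So $\Gamma$ is graded, and the arrows are homogeneous of positive degree.
\end{proof}

By (a), the quiver $Q$ has no loops and no multiple arrows, and every oriented cycle lies in $I$. Also every path of length at least two which is parallel to an arrow lies in $I$, since an arrow is not in the square of the radical of $\Gamma$.

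\section{Exchange triangles and chordless cycles}

In this section we extract from the exchange triangles what we need about $I$, and apply it to the shape of $Q$. We say that a path \emph{occurs} in a subspace of $KQ$ if it has a non-zero coefficient in some element of that subspace.

\begin{prop}\label{key}
\begin{itemize}
\item[(a)] The space $I(k,j)/N(k,j)$ has dimension at most one, and it is zero unless there is an arrow $j\to k$.
\item[(b)] Every path which is antiparallel to an arrow occurs in $I$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $j$. Let $\alpha$ run through the arrows ending in $j$, and $\beta$ through the arrows starting in $j$. These give projective covers of the radicals of $\Gamma e_j$ and $e_j\Gamma$, respectively. As there are no loops, they are the components of minimal approximations $f$ and $g$ as in Theorem \ref{exchange}. Splicing the two triangles at $T_j^{\ast}$, we get a complex
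$$T_j\xrightarrow{\ (\beta)\ }B'=\coprod_\beta T_{t(\beta)}\xrightarrow{\ m\ }
B=\coprod_\alpha T_{s(\alpha)}\xrightarrow{\ (\alpha)\ }T_j.$$
Represent the components of $m$ by elements $m_{\beta\alpha}\in KQ(t(\beta),s(\alpha))$. Then
$$u_\alpha=\sum_\beta\beta\,m_{\beta\alpha}\qquad\text{and}\qquad
z_\beta=\sum_\alpha m_{\beta\alpha}\,\alpha$$
lie in $I$. A map $T_k\to B$ which is killed by $f$ factors through $T_j^{\ast}\to B$, and hence through $m$, since $\Hom_{\cC}(T_k,T_j[1])=0$. In other words, for each $x=\sum_\alpha x_\alpha\alpha$ in $I(k,j)$, where $x_\alpha\in KQ(k,s(\alpha))$, there are $y_\beta\in KQ(k,t(\beta))$ with
\begin{equation}\label{lift}
x_\alpha-\sum_\beta y_\beta\,m_{\beta\alpha}\in I\qquad\text{for all }\alpha.
\end{equation}

(a): Every $x\in I(k,j)$ has this form, and \eqref{lift} gives $x-\sum_\beta y_\beta z_\beta\in I\rr$. The paths of positive length in the $y_\beta$ contribute elements of $\rr I$. So $I(k,j)/N(k,j)$ is spanned by the $z_\beta$ with $t(\beta)=k$, and there is at most one such $\beta$.

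(b): Fix one of the arrows $\alpha\colon i\to j$, and let $\rho$ be a path from $j$ to $i$, with first arrow $\gamma$. The cycle $x=\rho\alpha$ lies in $I(j,j)$, so \eqref{lift} applies with $k=j$ and $x_\alpha=\rho$. By Lemma \ref{dimone}(a) we may take $y_\beta=c_\beta\beta$ with $c_\beta\in K$. Adding $c_\gamma u_\alpha$ to \eqref{lift}, we obtain
$$\rho-\sum_{\beta\ne\gamma}(c_\beta-c_\gamma)\,\beta\,m_{\beta\alpha}\in I.$$
No path in the sum starts with $\gamma$, so $\rho$ has coefficient $1$ in this element.
\end{proof}

The category $\cC$ is not needed from here on.

\begin{lem}\label{subpath}
\begin{itemize}
\item[(a)] A path occurring in $N$ has a proper subpath occurring in $I$.
\item[(b)] A path occurring in $I$ has a subpath, possibly the whole path, which is antiparallel to an arrow.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $N$ is spanned by the elements $\gamma x$ and $x\gamma$, with $\gamma$ an arrow and $x\in I$. For (b), take a subpath of least length occurring in $I$, say from $k$ to $j$. By (a) it does not occur in $N$. So $I(k,j)\ne N(k,j)$, and Proposition \ref{key}(a) gives an arrow $j\to k$.
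\end{proof}

\begin{lem}\label{oriented}
Two vertices of $Q$ are joined by at most one arrow, and every chordless cycle is oriented.
\end{lem}

\begin{proof}
No arrow occurs in $I\subseteq\rr^2$, so Proposition \ref{key}(b) excludes oriented cycles of length two. Multiple arrows have already been excluded.

Suppose that $Z$ is a non-oriented chordless cycle. No path in $Z$ is antiparallel to an arrow, so no path in $Z$ occurs in $I$, by Lemma \ref{subpath}(b). Hence the projection $KQ\to KZ$, which kills all paths not contained in $Z$, factors through $\Gamma$. This is impossible, since $KZ$ is hereditary of type $\widetilde A$, and so representation-infinite.
\end{proof}

\section{Minimal relations}

In this section we fix an arrow $\alpha\colon i\to j$ and determine which relations from $j$ to $i$ fail to be minimal. No proper subpath of a shortest path is antiparallel to an arrow. So Lemma \ref{subpath}(b) shows that
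\begin{equation}\label{proper}
\text{no proper subpath of a shortest path occurs in $I$.}
\end{equation}

\begin{prop}\label{basis}
The space $N(j,i)$ is spanned by the paths from $j$ to $i$ which are not shortest.
\end{prop}

\begin{proof}
By \eqref{proper} and Lemma \ref{subpath}(a), no shortest path occurs in $N$. It remains to show that a path
$$\rho\colon j=v_0\to v_1\to\cdots\to v_n=i$$
which does not lie in $N$ is shortest. No proper subpath of such a path lies in $I$. By the observations after Lemma \ref{dimone}, the $v_a$ are therefore distinct, and there is no arrow $v_a\to v_b$ with $b>a+1$. (For $(a,b)=(0,n)$ use Lemma \ref{oriented}.)

Among the walks from $j$ to $i$ which use only vertices of $\rho$ and do not use $\alpha$, choose one of least length, say $\sigma$. Together with $\alpha$ it forms a chordless cycle, so $\sigma$ is a path by Lemma \ref{oriented}. It starts in $v_0$, repeats no vertex, and raises the index by at most one at each step. Hence $\sigma=\rho$, and $\rho$ is shortest.
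\end{proof}

\begin{lem}\label{disc}
Distinct shortest paths $\rho,\mu$ from $j$ to $i$ are disconnected.
\end{lem}

\begin{proof}
If they shared an inner vertex, then cutting both there would give two distinct parallel proper subpaths. These are linearly dependent in $\Gamma$ by Lemma \ref{dimone}(a), contrary to \eqref{proper}.

Since both paths are shortest, any additional arrow joins an inner vertex $u$ of $\rho$ and an inner vertex $v$ of $\mu$. Choose one for which the subpaths from $j$ to $u$ and from $j$ to $v$ have least total length. The arrow and these subpaths form a chordless cycle with a source at $j$, contrary to Lemma \ref{oriented}.
\end{proof}

\section{Main results}

We can now prove the two theorems from the introduction.

\begin{thm}\label{main}
Suppose that $\Gamma=KQ/I$ is cluster-tilted and representation-finite.
\begin{itemize}
\item[(a)] For each arrow $\alpha\colon i\to j$, the number of shortest paths from $j$ to $i$ is at most two.
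\begin{itemize}
\item[(i)] A shortest path $\rho$ which is the only one is a minimal zero-relation $r_\alpha=\rho$.
\item[(ii)] Two distinct shortest paths $\rho,\mu$ are disconnected and non-zero in $\Gamma$, and $r_\alpha=\rho+\lambda\mu$ is a minimal relation for some non-zero $\lambda\in K$.
\end{itemize}
\item[(b)] Every minimal zero-relation and every minimal commutativity-relation is a scalar multiple of some $r_\alpha$.
\item[(c)] The relations $r_\alpha$ generate $I$.
\end{itemize}
\end{thm}

\begin{proof}
(a): Let $V$ be the span of the shortest paths from $j$ to $i$. By Proposition \ref{basis} we have $KQ(j,i)=V\oplus N(j,i)$, and hence
\begin{equation}\label{split}
I(j,i)=(V\cap I)\oplus N(j,i),\qquad V/(V\cap I)\simeq\Gamma(j,i).
\end{equation}
Both $V\cap I$ and $\Gamma(j,i)$ have dimension at most one, by Proposition \ref{key}(a) and Lemma \ref{dimone}(a). So $\dim_KV\le2$.

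Suppose that $V\ne0$. Each shortest path occurs in $I$ by Proposition \ref{key}(b). It does not occur in $N$, so it occurs in $V\cap I$. Thus $V\cap I$ is spanned by one element $r_\alpha$, in which every shortest path has a non-zero coefficient. This relation is minimal by \eqref{split}, and can be scaled to have the stated form. If there are two shortest paths, then neither is a multiple of $r_\alpha$, so neither lies in $I$. They are disconnected by Lemma \ref{disc}.

(b): Let $x$ be any minimal relation from $j$ to $i$. There is an arrow $\alpha\colon i\to j$ by Proposition \ref{key}(a). By \eqref{split} we have $V\neq0$ and
\begin{equation}\label{all}
x=c\,r_\alpha+x'\qquad\text{with } 0\ne c\in K \text{ and } x'\in N(j,i).
\end{equation}
By Proposition \ref{basis}, each term of $x'$ is a term of $x$ and is zero in $\Gamma$, and each term of $c\,r_\alpha$ is a further term of $x$. So $x'=0$ if $x$ has only one term, or if no term of $x$ is zero in $\Gamma$.

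(c): By \eqref{all}, the $r_\alpha$ span $I$ modulo $N$. They are homogeneous for the grading of Lemma \ref{dimone}(b), since each spans a graded subspace $V\cap I$. A homogeneous element of $I$ is therefore a linear combination of the $r_\alpha$ and of elements $\gamma y$ and $y\gamma$, where $\gamma$ is an arrow and $y\in I$ is homogeneous of smaller degree. The claim follows by induction on the degree.
\end{proof}

\begin{rem}\label{convention}
In (b) the two paths of a commutativity-relation must be understood to be non-zero in $\Gamma$, as they are in \cite[Lemma 3.4]{bmr3}. Otherwise $\rho+\rho\alpha\rho$ would be a counterexample in case (i). Formula \eqref{all} describes all minimal relations, whatever their terms. The grading is used in (c) because elements spanning $I/N$ need not generate an admissible ideal $I$ in general; consider $X^2+X^3$ in $(X^2)\subseteq K[X]$.
\end{rem}

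To normalize the scalars we need one more property of $Q$.

\begin{lem}\label{separate}
Let $\rho,\mu$ be distinct shortest paths antiparallel to an arrow $i\to j$. Then every walk from an inner vertex of $\rho$ to an inner vertex of $\mu$ meets $i$ or $j$.
\end{lem}

\begin{proof}
Otherwise take a counterexample $u=w_0,w_1,\dots,w_l$ of least length, and let $u^-\to u\to u^+$ be the arrows of $\rho$ at $u$. By Lemma \ref{disc} we have $l\geq2$, and $u$ is adjacent to no inner vertex of $\mu$. By minimality it is adjacent to none of $w_2,\dots,w_l$.

Go from $w_1$ to $w_l$, then backwards along $\mu$ to $j$, and then along $\rho$ to $u^-$. This walk avoids $u$, and only its two ends are adjacent to $u$. A walk of least length from $w_1$ to $u^-$ using only these vertices thus forms a chordless cycle with $u$. By Lemma \ref{oriented} there is an arrow $u\to w_1$. Going instead forwards along $\mu$ to $i$, and backwards along $\rho$ to $u^+$, we find an arrow $w_1\to u$. This contradicts Lemma \ref{oriented}.
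\end{proof}

\begin{thm}\label{scalars}
Let $I'$ be the ideal of $KQ$ generated by the paths $\rho$ in case {\rm(i)} of Theorem \ref{main} and the differences $\rho-\mu$ in case {\rm(ii)}. Then some rescaling of the arrows maps $I$ onto $I'$. In particular $\Gamma\simeq KQ/I'$.
\end{thm}

\begin{proof}
A \emph{weight} on a full subquiver $Q'$ is a function $\omega$ from its arrows to $K\setminus\{0\}$, extended multiplicatively to paths. Call it \emph{good} if $\omega(\rho)=-\lambda\omega(\mu)$ for every relation $r_\alpha=\rho+\lambda\mu$ with both paths in $Q'$. If $\omega$ is good on $Q$, then the automorphism $\gamma\mapsto\omega(\gamma)\gamma$ of $KQ$ sends $\rho+\lambda\mu$ to $\omega(\rho)(\rho-\mu)$. It therefore maps $I$ onto $I'$, by Theorem \ref{main}(c). If $Q$ has no chordless cycle, then $I=I'=0$. So it suffices to prove that \emph{any weight on a chordless cycle $Z$ in $Q'$ extends to a good weight on $Q'$}.

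We use induction on the number of vertices of $Q'$. We may assume that $Q'$ contains both paths of some $r_\alpha=\rho+\lambda\mu$, with $\alpha\colon i\to j$, since otherwise every weight is good. By Lemma \ref{separate}, the quiver $Q'$ is the union of two smaller full subquivers $Q_\rho\supseteq\rho\alpha$ and $Q_\mu\supseteq\mu\alpha$, having only $i$, $j$ and $\alpha$ in common. A chordless cycle stays connected when the adjacent vertices $i$ and $j$ are removed from $Q'$, so it lies in $Q_\rho$ or in $Q_\mu$. In particular, two chordless cycles through an arrow $\beta\ne\alpha$ lie in the same part. Hence a weight on $Q'$ is good if it is good on both parts and satisfies the condition for $r_\alpha$.

By symmetry, assume that $Z$ lies in $Q_\rho$. By induction, extend the given weight to a good weight on $Q_\rho$. Next choose values on the arrows of $\mu$ so that $\omega(\rho)=-\lambda\omega(\mu)$. Finally, again by induction, extend from the chordless cycle $\mu\alpha$ to a good weight on $Q_\mu$.
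\end{proof}

\begin{cor}
Two basic representation-finite cluster-tilted algebras over $K$ with isomorphic quivers are isomorphic.
\end{cor}

\begin{thebibliography}{BMRRT}

\bibitem[BGZ]{bgz} Barot M., Geiss C., Zelevinsky A. \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. (2) 73, 545--564 (2006)

\bibitem[BT]{bt} Barot M., Trepode S. \emph{Cluster tilted algebras with a cyclically oriented quiver}, Comm. Algebra 41, 3613--3628 (2013); numbering as in arXiv:1002.4842

\bibitem[BGRS]{bgrs} Bautista R., Gabriel P., Roiter A. V., Salmer\'on L. \emph{Representation-finite algebras and multiplicative bases}, Invent. Math. 81, 217--285 (1985)

\bibitem[BIRS]{birs} Buan A., Iyama O., Reiten I., Smith D. \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133, 835--887 (2011); numbering as in arXiv:0804.3813

\bibitem[BMR1]{bmr1} Buan A., Marsh R., Reiten I. \emph{Cluster-tilted algebras}, Trans. Amer. Math. Soc. 359, 323--332 (2007)

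\bibitem[BMR2]{bmr2} Buan A., Marsh R., Reiten I. \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83, 143--177 (2008)

\bibitem[BMR3]{bmr3} Buan A., Marsh R., Reiten I. \emph{Cluster-tilted algebras of finite representation type}, J. Algebra 306, 412--431 (2006); numbering as in arXiv:math/0509198

\bibitem[BMRRT]{bmrrt} Buan A., Marsh R., Reineke M., Reiten I., Todorov G. \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204, 572--618 (2006)

\bibitem[CCS1]{ccs1} Caldero P., Chapoton F., Schiffler R. \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. 358, 1347--1364 (2006)

\bibitem[CCS2]{ccs2} Caldero P., Chapoton F., Schiffler R. \emph{Quivers with relations and cluster tilted algebras}, Algebr. Represent. Theory 9, 359--376 (2006)

\bibitem[DWZ]{dwz} Derksen H., Weyman J., Zelevinsky A. \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14, 59--119 (2008)

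\bibitem[FZ]{fz} Fomin S., Zelevinsky A. \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154, 63--121 (2003)

\bibitem[H]{h} Happel D. \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Series 119, Cambridge University Press (1988)

\bibitem[IY]{iy} Iyama O., Yoshino Y. \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172, 117--168 (2008)

\bibitem[J]{j} Jans J. P. \emph{On the indecomposable representations of algebras}, Ann. of Math. (2) 66, 418--429 (1957)

\bibitem[K]{k} Keller B. \emph{On triangulated orbit categories}, Doc. Math. 10, 551--581 (2005)

\bibitem[S]{s} Speyer D. \emph{Cyclically orientable graphs}, preprint arXiv:math/0511233 (2005)

\end{thebibliography}

\end{document}
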